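# A short proof of the classification of quasitriangular structures on the double of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keilberg classified the quasitriangular structures on the Drinfeld double D(G) of a finite group over an arbitrary field. We give a short proof from the definitions. We regard an R-matrix as a function from G×G to kG⊗kG. One substitution in each hexagon axiom shows that its value at (1,1) is central. After dividing by that value, every value of the function is a scalar multiple of a single element of G×G, and the classification can be read off. The same argument classifies the central weak R-matrices.

## 1. The theorem

Let $k$ be any field and $G$ a finite group with centre $Z$. Write $x^g=g^{-1}xg$. The double $D=D(G)$ has basis $e_xg$ $(x,g\in G)$, with

$$e_xg\cdot e_yh=\delta_{x^g,y}\,e_xgh,\qquad \Delta(e_xg)=\sum_{ts=x}e_sg\otimes e_tg,$$

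$$\varepsilon(e_xg)=\delta_{x,1},\qquad S(e_xg)=g^{-1}e_{x^{-1}}.$$

Here $e_x=e_x1$ and $g=\sum_xe_xg$. Thus $kG$ is a Hopf subalgebra of $D$, and $kZ$ lies in the centre of $D$.

We use the terminology of [K1]. A *weak R-matrix* of a Hopf algebra $H$ is an element $R\in H\otimes H$ with

$$(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},\qquad(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1.\tag{1}$$

Such an element has inverse $(S\otimes\mathrm{id})R$. It is *quasitriangular* if $R\Delta(h)=\Delta^{\mathrm{op}}(h)R$ for all $h$. It is *central* if $R\Delta(h)=\Delta(h)R$ for all $h$.

Every $R\in D\otimes D$ has a unique expansion

$$R=\sum_{x,y\in G}(e_x\otimes e_y)\,R(x,y),\qquad R(x,y)=\sum_{a,b\in G}R_{a,b}(x,y)\,a\otimes b\ \in\ kG\otimes kG .$$

Its *components* are

$$P=R(1,1),\quad r(x,y)=(\varepsilon\otimes\varepsilon)R(x,y),\quad \alpha(y)=(\mathrm{id}\otimes\varepsilon)R(1,y),\quad \beta(x)=(\varepsilon\otimes S)R(x,1).$$

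Fix a decomposition $G=G_0\times G_1\times\dots\times G_n$, with $G_0$ abelian and $G_i$ indecomposable and non-abelian for $i\in I=\{1,\dots,n\}$. For $E\subseteq I$, let $x_E$ be the projection of $x$ to $G_E=\prod_{i\in E}G_i$.

For an endomorphism $\alpha$ of $G$, let $\alpha_i\colon G_i\to G_i$ be its restriction to $G_i$ followed by the projection to $G_i$. We call $\alpha$ *normal* if $\alpha(x^g)=\alpha(x)^g$ for all $x,g$. A *central automorphism* of a group is an automorphism that induces the identity modulo the centre.

**Theorem** (Keilberg [K1, Theorem 5.3 and Proposition 5.1]). *Consider the following conditions.*

- (i) *$P$ is a weak R-matrix of $kZ$.*
- (ii) *$r\colon G\times G\to k^\times$ is a bicharacter.*
- (iii) *$\alpha$ and $\beta$ are normal endomorphisms of $G$.*
- (iv) *For each $i\in I$, one of $\alpha_i,\beta_i$ is a central automorphism and the other has central image.*

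**(A)** *A weak R-matrix $R$ of $D$ is quasitriangular if and only if its components satisfy (i)–(iv). In that case*

$$R=P\sum_{x,y\in G}r(x,y)\;e_x\alpha(y)\otimes e_y\beta(x)^{-1}.\tag{2}$$

*Every quadruple satisfying (i)–(iv) occurs.*

**(B)** *The same holds for central weak R-matrices, with (iii) and (iv) replaced by $\alpha,\beta\in\operatorname{Hom}(G,Z)$.*

**(C)** *For $E\subseteq I$ put $R_E=\sum_{x,y}e_xy_E\otimes e_yx_{I\setminus E}^{-1}$. Then $(C,E)\mapsto CR_E$ is a bijection from pairs consisting of a central weak R-matrix and a subset of $I$ onto the quasitriangular structures. In particular, the quasitriangular structures correspond $2^n$-to-$1$ to the central weak R-matrices, and the two sets coincide if $G$ is abelian.*

The quadruple $(u,r,p,v)$ of [K1] is related to ours by

$$u^*=\alpha,\qquad Sv=\beta,\qquad r(x)(y)=r(x,y),\qquad \sum_aa\otimes p(e_a)=P.$$

The subgroups $A,B$ of [K1] are the smallest ones with $P\in kA\otimes kB$, so (i) is the condition $A,B\le Z$ there. Section 5 lists the possible $P$ explicitly.

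## 2. Earlier proofs and what is new

Keilberg [K1] first describes all Hopf algebra maps $D^{*\mathrm{cop}}\to D$, by four maps subject to seven compatibility conditions. He then substitutes the resulting fourfold sum into the commutation relations and analyses its projections.

Nikshych [N] gave a categorical classification of the braidings on $\operatorname{Rep}D$ when $k$ is algebraically closed of characteristic zero. It uses Davydov's description of Lagrangian algebras and the classification of fusion subcategories in [NNW]. Its parameters are different from Keilberg's; see the discussion before Theorem 2.7 in [K2].

There are also general factorization theorems for R-matrices of smash biproducts. A recent one [Wa] reduces the problem to nineteen identities on four tensors.

What is new here is the proof, and in particular Lemmas 1 and 2. They show at the outset that $P$ is central and that each value of $P^{-1}R$ has only one term. No description of general weak R-matrices is then needed, and each axiom becomes an equality between two monomials. Necessity and sufficiency are therefore proved together. The proof works over every field, uses no representation theory, and quotes no classification result.

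Several ingredients are borrowed. The four components are Keilberg's. The coordinates come from the familiar view of $D$ as a groupoid algebra [Wi]. Multiplication by $P$ is an instance of gauging in the sense of [N, K2]. Lemma 3 is a classical consequence of Fitting's lemma; the same dichotomy is used in [K1], and we include its proof. We do not revisit the results of [K1] on automorphism orbits and factorizability.

## 3. The axioms in coordinates

We use the rule $e_xg\,e_y=\delta_{x^g,y}\,e_xg$. Take the coefficient of $e_x\otimes e_{x'}\otimes e_y$ in the first equation of (1), and that of $e_x\otimes e_{y'}\otimes e_y$ in the second. Then (1) becomes

$$(\Delta\otimes\mathrm{id})R(x'x,y)=\sum_{a,b}R_{a,b}(x,y)\,(a\otimes1\otimes b)\,R(x',y^b)_{23},\tag{H1}$$

$$(\mathrm{id}\otimes\Delta)R(x,yy')=\sum_{a,b}R_{a,b}(x,y)\,(a\otimes1\otimes b)\,R(x^a,y')_{12},\tag{H2}$$

$$(\varepsilon\otimes\mathrm{id})R(1,y)=(\mathrm{id}\otimes\varepsilon)R(x,1)=1.\tag{U}$$

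Setting all arguments equal to $1$ shows that $R(1,1)$ is a weak R-matrix of $kG$ whenever $R$ is one of $D$.

The commutation relations need only be checked on the generators $g$ and $e_z$. Commutation with $g\otimes g$ says

$$R(x^g,y^g)=(g\otimes g)^{-1}R(x,y)(g\otimes g).\tag{Inv}$$

Right multiplication by $\Delta(e_z)$ keeps the basis elements $e_xa\otimes e_yb$ with $y^bx^a=z$ and kills the others. Left multiplication by $\Delta^{\mathrm{op}}(e_z)$ keeps those with $xy=z$, and left multiplication by $\Delta(e_z)$ keeps those with $yx=z$.

Hence a weak R-matrix is quasitriangular exactly when it satisfies (Inv) and

$$R_{a,b}(x,y)\ne0\ \Longrightarrow\ y^bx^a=xy.\tag{Q}$$

It is central exactly when it satisfies (Inv) and

$$R_{a,b}(x,y)\ne0\ \Longrightarrow\ y^bx^a=yx.\tag{Q$'$}$$

## 4. Proof of the theorem

### Reduction to monomials

**Lemma 1.** *If a weak R-matrix $R$ is quasitriangular or central, then $P=R(1,1)$ lies in $kZ\otimes kZ$.*

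*Proof.* Setting $y=1$ or $x=1$ in (Q) or (Q′) gives

$$R(x,1)\in kC_G(x)\otimes kG,\qquad R(1,y)\in kG\otimes kC_G(y),$$

where $C_G$ denotes the centralizer. By (H1) and (H2),

$$(\Delta\otimes\mathrm{id})P=R(x,1)_{13}\,R(x^{-1},1)_{23},\qquad(\mathrm{id}\otimes\Delta)P=R(1,y)_{13}\,R(1,y^{-1})_{12}.$$

Look at the first tensor factor in the first equation and the last factor in the second. They show that $P\in kC_G(x)\otimes kC_G(y)$ for all $x,y$. ∎

Let $P$ be any weak R-matrix of $kZ$. Then $P$ satisfies (1), is invertible, and has its tensor factors in the centre of $D$. It therefore cancels from every axiom:

$$PM\text{ is a weak R-matrix (quasitriangular, central) if and only if }M\text{ is.}\tag{3}$$

Call $M\in D\otimes D$ *monomial* if

$$M(x,y)=r(x,y)\,\alpha(y)\otimes\beta(x)^{-1}$$

for functions $\alpha,\beta\colon G\to G$ and $r\colon G\times G\to k$ with $\alpha(1)=\beta(1)=1$ and $r(x,1)=r(1,y)=1$. In this case $PM$ is the element (2), and its components are $P,r,\alpha,\beta$.

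**Lemma 2.** *A weak R-matrix $M$ with $M(1,1)=1\otimes1$ is monomial.*

*Proof.* Equation (H2) with $x=y'=1$ and equation (H1) with $x'=y=1$ read

$$(\mathrm{id}\otimes\Delta)M(1,y)=M(1,y)_{13},\qquad(\Delta\otimes\mathrm{id})M(x,1)=M(x,1)_{13}.$$

Apply $\varepsilon$ to the last and the first factor, respectively. This gives

$$M(1,y)=\alpha(y)\otimes1,\qquad M(x,1)=1\otimes v(x)$$

for elements $\alpha(y),v(x)\in kG$, which have counit $1$ by (U). Now (H1) with $x=1$ and (H2) with $y=1$ read, after renaming variables,

$$(\Delta\otimes\mathrm{id})M(x,y)=\alpha(y)\otimes M(x,y),\qquad(\mathrm{id}\otimes\Delta)M(x,y)=M(x,y)\otimes v(x).$$

Taking $x=1$ in the first equation and $y=1$ in the second shows that $\alpha(y)$ and $v(x)$ are grouplike, so they lie in $G$. Applying $\varepsilon$ to the middle factors shows that $M(x,y)$ lies in both $\alpha(y)\otimes kG$ and $kG\otimes v(x)$. Thus $M(x,y)$ is a scalar multiple of $\alpha(y)\otimes v(x)$.

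Put $\beta(x)=v(x)^{-1}$. The normalizations follow from the values of $M(1,1)$, $M(1,y)$ and $M(x,1)$. ∎

### Normal endomorphisms

Say that $\alpha\colon G\to G$ has *type* $E\subseteq I$ if $\alpha(x)=x_E\lambda(x)$ for some $\lambda\in\operatorname{Hom}(G,Z)$. Since $G_i$ is non-abelian for $i\in I$, the map $\alpha$ determines $E$ and $\lambda$.

**Lemma 3.** *The normal endomorphisms of $G$ are exactly the maps that have a type. If $\alpha$ has type $E$, then $\alpha_i$ is a central automorphism for $i\in E$ and has central image for $i\notin E$.*

*Proof.* A map with a type is clearly a normal endomorphism.

Conversely, let $\alpha$ be a normal endomorphism and $i\in I$. Then $\theta=\alpha_i$ is a normal endomorphism of $G_i$. Since $\theta(x)^{\theta(g)}=\theta(x^g)=\theta(x)^g$, every element $g\theta(g)^{-1}$ centralizes $\theta(G_i)$.

By finiteness, some positive power $\theta^m$ is idempotent. Its image is normal, so $G_i=\ker\theta^m\times\operatorname{im}\theta^m$. As $G_i$ is indecomposable, there are two cases.

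- If $\theta^m=\mathrm{id}$, then $\theta$ is bijective, so every $g\theta(g)^{-1}$ is central. Thus $\theta$ is a central automorphism.
- If $\theta^m$ is trivial, then $\theta$ fixes only $1$. So $g\mapsto g\theta(g)^{-1}$ is injective, hence surjective. Thus $\theta(G_i)$ is central.

Let $E$ be the set of $i$ in the first case. By normality, $\alpha(x)$ commutes with everything that commutes with $x$. So for $x\in G_i$, $0\le i\le n$, all coordinates of $\alpha(x)$ other than the $i$-th are central. Hence $\alpha$ and $x\mapsto x_E$ agree modulo $Z$ on each factor, and therefore on $G$. Their quotient is a homomorphism $G\to Z$. ∎

In particular, (iii) and (iv) together say that $\alpha$ and $\beta$ have complementary types.

### The monomial solutions

**Lemma 4.** *A monomial element $M$ is a quasitriangular structure if and only if $r$ is a bicharacter and $\alpha,\beta$ have complementary types. It is a central weak R-matrix if and only if $r$ is a bicharacter and $\alpha,\beta$ both have type $\emptyset$.*

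*Proof.* Condition (U) is automatic. Abbreviate $a=\alpha(y)$ and $b=\beta(x)^{-1}$. Then (H1) and (H2) are

$$r(x'x,y)\;a\otimes a\otimes\beta(x'x)^{-1}=r(x,y)\,r(x',y^b)\;a\otimes\alpha(y^b)\otimes b\,\beta(x')^{-1},$$

$$r(x,yy')\;\alpha(yy')\otimes b\otimes b=r(x,y)\,r(x^a,y')\;a\,\alpha(y')\otimes\beta(x^a)^{-1}\otimes b.$$

The case $x'=x^{-1}$ forces $r(x,y)\in k^\times$, so we may assume this in both directions. Compare group elements and scalars. Conditions (H1), (H2) and (Inv) together are equivalent to the following, for all values of the variables:

- (a) $\alpha$ and $\beta$ are normal endomorphisms, and $ab=ba$.
- (b) $r(x'x,y)=r(x,y)\,r(x',y^b)$, $\ r(x,yy')=r(x,y)\,r(x^a,y')$, and $r(x^g,y^g)=r(x,y)$.

Here we used that, for normal $\alpha$ and $\beta$, each of the equations $\alpha(y^b)=a$ and $\beta(x^a)^{-1}=b$ says $ab=ba$.

By Lemma 3, (a) holds exactly when $\alpha$ and $\beta$ have types $E$ and $F$ such that $G_E$ and $G_F$ commute elementwise, that is, $E\cap F=\emptyset$. Assume this from now on. Up to central factors, $a=y_E$ and $b=x_F^{-1}$. So the $i$-th coordinate of $y^bx^a$ is

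$$\begin{cases}y_i\cdot y_i^{-1}x_iy_i=x_iy_i&\text{if }i\in E,\\ x_iy_ix_i^{-1}\cdot x_i=x_iy_i&\text{if }i\in F,\\ y_ix_i&\text{otherwise.}\end{cases}$$

Thus (Q) holds exactly when $E\cup F=I$, and (Q′) holds exactly when $E\cup F=\emptyset$.

It remains to show that (b) is equivalent to $r$ being a bicharacter. A bicharacter is a class function in each variable, so it satisfies (b).

Conversely, assume (b), and put $\varphi=r(x',\cdot)$ for a fixed $x'$. For $g\in G_F$ the element $\alpha(g)$ is central, so the second identity in (b) gives

$$\varphi(gy)=\varphi(g)\varphi(y)\qquad(g\in G_F,\ y\in G).$$

Hence $\varphi$ restricts to a character of $G_F$, and $\varphi(cy)=\varphi(y)$ for every commutator $c$ of elements of $G_F$. Since $y^b=(x_Fy_Fx_F^{-1}y_F^{-1})\,y$, we get $r(x',y^b)=r(x',y)$.

The first identity in (b) now says that $r$ is multiplicative in its first variable. Therefore $r(x^a,y')=r(x,y')$, and the second identity says that $r$ is multiplicative in its second variable. ∎

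### Conclusion

Let $R$ be a weak R-matrix and $P=R(1,1)$. If $R$ is quasitriangular or central, then (i) holds by Lemma 1. So we may assume (i) in both directions of (A) and (B).

By (3), $M=P^{-1}R$ is a weak R-matrix, and $M(1,1)=1\otimes1$. By Lemma 2 it is monomial, so $R$ is given by (2) in terms of its components. Now (3) and Lemma 4 give the criteria in (A) and (B). They also show that, for any quadruple satisfying the stated conditions, (2) defines an element of the required kind with those components. This proves (A) and (B).

For (C), let $C$ be the central weak R-matrix with components $(P,r,\lambda,\mu)$. All group elements occurring in $C(x,y)$ are central, so $(CR_E)(x,y)=C(x,y)R_E(x,y)$. Thus $CR_E$ is the element (2) with

$$\alpha(y)=y_E\,\lambda(y),\qquad\beta(x)=x_{I\setminus E}\,\mu(x).$$

As $(E,\lambda,\mu)$ varies, each pair $(\alpha,\beta)$ of complementary types arises exactly once. So (C) follows from (A) and (B). ∎

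## 5. Two complements

### The factor $P$

The following description is standard; compare [Da]. A weak R-matrix of $kZ$ is the same as a Hopf algebra map $k^Z\to kZ$, namely $f\mapsto(f\otimes\mathrm{id})P$, where $k^Z=(kZ)^*$. Hopf subalgebras of $kZ$ are group algebras of subgroups, and dually for quotients of $k^Z$. So this map factors uniquely as

$$k^Z\twoheadrightarrow k^A\xrightarrow{\ \sim\ }kB\hookrightarrow kZ,\qquad A,B\le Z.$$

A Hopf isomorphism $kB\to k^A$ sends $B$ to a basis consisting of characters of $A$. It is therefore the same as a nondegenerate bicharacter $\sigma\colon A\times B\to k^\times$. The existence of $\sigma$ forces $|A|\neq0$ in $k$, and orthogonality of characters gives

$$P=\frac1{|A|}\sum_{a\in A,\ b\in B}\sigma(a,b)^{-1}\,a\otimes b.$$

### Ribbon elements

Keilberg's ribbon theorem [K1, Theorem 6.1] also follows quickly. We use Drinfeld's identities [Ka, §§VIII.2 and VIII.4]. For any quasitriangular structure $R=\sum R^{(1)}\otimes R^{(2)}$, one has $(S\otimes S)R=R$. Moreover, $w=\sum S(R^{(2)})R^{(1)}$ is invertible, and

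$$S^2(h)=whw^{-1},\qquad\varepsilon(w)=1,\qquad R_{21}R\,\Delta(w)=w\otimes w.$$

A *ribbon element* is an invertible central $\nu$ that satisfies the last two identities in place of $w$, together with $S(\nu)=\nu$ and $\nu^2=wS(w)$.

**Corollary.** *For the quasitriangular structure (2),*

$$w=w_P\sum_{x\in G}r(x,x)^{-1}\,\beta(x)\,e_x\,\alpha(x)^{-1},\qquad\text{where }\ w_P=\sum S(P^{(2)})P^{(1)}.$$

*The ribbon elements are exactly the elements $w\chi z$, where $\chi=\sum_x\chi(x)e_x$ is a linear character of $G$, $z\in Z$, and $\chi^2=z^2=1$.*

*Proof.* The product $S(e_y\beta(x)^{-1})\,e_x\alpha(y)=\beta(x)e_{y^{-1}}e_x\alpha(y)$ vanishes unless $y=x^{-1}$. This gives the formula.

The elements $\alpha(x)$ and $\beta(x)$ commute with $x$ by normality, and with each other by (a). So $S$ exchanges the summands indexed by $x$ and $x^{-1}$. It also fixes $w_P\in kZ$, because $(S\otimes S)P=P$ and $kZ$ is commutative. Hence $S(w)=w$. Since $S^2=\mathrm{id}$, the element $w$ is central, and so it is a ribbon element.

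It follows from the definition that $wt$ is a ribbon element exactly when $t$ is a central grouplike with $t^2=1$. As a coalgebra, $D=(k^G)^{\mathrm{cop}}\otimes kG$, so its grouplikes are the elements $\chi g$. Such an element is central exactly when $g\in Z$. ∎
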